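\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PW}{\mathcal{PW}}
\newcommand{\di}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{System Approximation from Arbitrary Sampling Points:\\ A Faber--Littlewood Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the approximation of stable linear time-invariant (LTI) systems on the Paley--Wiener space $\PW_\pi^1$ from finitely many point samples. We prove that every linear reconstruction that agrees with the signal at $N$ sampling points has norm at least $C\log N$, where $C>0$ is an absolute constant. Nothing is assumed about the position, separation, or density of the points, or about the reconstruction functions. More generally, every projection of $C[a,b]$ or $L^1[a,b]$ onto the span of $N$ exponentials with real frequencies has norm at least $C\log N$. Faber's theorem on polynomial interpolation and Littlewood's inequality for exponential sums are two extreme cases. It follows that no selection, ordering, or grouping of the samples makes an interpolating sampling series converge for all signals and systems. This answers a question of Boche and M\"onich. It also follows that no system of exponentials with real frequencies is a basis with brackets in $C[a,b]$ or $L^1[a,b]$.
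\end{abstract}

\section{Introduction}

A digital processor has access only to a finite list of numbers that were measured from a signal $f$. From this list it has to approximate the output $Tf$ of an analog system $T$. For bandlimited signals of finite energy, the Shannon series accomplishes this for every stable LTI system. In the larger space $\PW_\pi^1$ of bandlimited signals with an integrable spectrum, the outcome depends on how the numbers are measured.

Boche and M\"onich \cite{BM} compared point evaluations with more general measurement functionals. They proved that the sampling series of any complete interpolating sequence diverges for some signal and some system. They also proved that measurements built from the Walsh functions give a convergent process, provided that only the dyadic partial sums are used. This raises the question whether sampling can be repaired in the same way, by a good choice of the points and of the partial sums. Their tool, a theorem of Szarek \cite{Szarek}, cannot decide this. Like the earlier results for bounded orthonormal systems \cite{Olevskii}, it shows that \emph{one} of the first $N$ partial sum operators has norm at least of order $\log N$, and this is also true for the Walsh system. Boche and M\"onich conjectured that for sampling \emph{every} partial sum operator is large. Adaptive choices of partial sums were studied further in \cite{BF,BM2}.

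Behind this lies a basic question of approximation theory. Can the span of $N$ exponentials $e^{i\omega t_1},\dots,e^{i\omega t_N}$, considered on a fixed interval, be the range of a projection that has small norm on the continuous functions? Two cases are classical.
\begin{itemize}
\item If the $t_k$ merge into one point, the span becomes the space of polynomials of degree less than $N$. The lower bound $C\log N$ is then Faber's theorem \cite{Faber}, in the form due to Lozinski and Kharshiladze \cite[Ch.~6]{Cheney}.
\item If the $t_k$ are integers and the interval is a full period, the smallest norm of a projection is the normalized $L^1$-norm of $\sum_k e^{i\omega t_k}$. The lower bound $C\log N$ is then Littlewood's conjecture, proved by Konyagin \cite{Konyagin} and by McGehee, Pigno, and Smith \cite{MPS}. The best constant and the inverse problem are the subject of \cite{BG} and of the recent preprint \cite{Alsalem}.
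\end{itemize}
In both cases one averages the projection over a circle group that leaves the space invariant. For general points there is no such group. Nazarov \cite{Nazarov} extended the inequality of \cite{MPS} to separated real frequencies on sufficiently long intervals, see also \cite{JS}. However, that result concerns the norms of exponential sums and not those of projections.

In this paper we prove the bound $C\log N$ for all real $t_1,\dots,t_N$. To our knowledge, this was open even for the partial sums, over arbitrary index sets, of the sampling series of a complete interpolating sequence. The proof uses the inequality of \cite{MPS}, so it is not a new proof of Littlewood's conjecture. The new part is a description of an arbitrary space of exponential sums in a narrow window, which takes the place of the group.

After fixing the notation in Section~\ref{s:not}, we state the main theorem and derive its consequences in Section~\ref{s:main}. Section~\ref{s:proof} contains the proof. In Section~\ref{s:cis} we return to complete interpolating sequences and to the pointwise form of the conjecture.

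\section{Notation}\label{s:not}

For $-\infty<\sigma_1<\sigma_2<\infty$ and $p\in\{1,2\}$, the space $\PW^p_{[\sigma_1,\sigma_2]}$ consists of the signals
\[
f(t)=\frac1{2\pi}\int_{\sigma_1}^{\sigma_2}\hat f(\omega)e^{i\omega t}\di\omega,\qquad \hat f\in L^p[\sigma_1,\sigma_2],
\]
with norm $(\frac1{2\pi}\int|\hat f|^p)^{1/p}$. We write $\PW^p_\sigma$ for $\PW^p_{[-\sigma,\sigma]}$. The stable LTI systems on $\PW_\pi^1$ are the operators
\[
(Tf)(t)=\frac1{2\pi}\int_{-\pi}^{\pi}\hat f(\omega)\hat h_T(\omega)e^{i\omega t}\di\omega,\qquad \hat h_T\in L^\infty[-\pi,\pi],
\]
see \cite{BM}. For complex $z$ we put $e_z(\omega)=e^{iz\omega}$. Given distinct real numbers $t_1,\dots,t_N$, we write
\[
E=\spn\{e_{t_1},\dots,e_{t_N}\}.
\]
All projections are linear and bounded. The \emph{Lebesgue function} of a projection $P$ of $C[a,b]$ onto $E$ is
\[
\Lambda(\omega)=\sup_{\|g\|_\infty\le1}|(Pg)(\omega)|,\qquad \omega\in[a,b].
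\]
It is continuous, and its maximum is $\|P\|$. Since $Pe_{t_1}=e_{t_1}$, we have $\Lambda\ge1$. The length of an interval $J$ is denoted by $|J|$, and $C_1,C_2,\dots$ are positive absolute constants.

\section{Sampling-Based Measurements}\label{s:main}

\subsection{Basics of Consistent Reconstruction}

We consider linear reconstructions that reproduce the data from which they were computed. Following \cite{UA}, we call them consistent.

\begin{definition}
Let $t_1,\dots,t_N$ be distinct real numbers, and let $\phi_1,\dots,\phi_N\in\PW_\pi^1$. The operator
\[
Rf=\sum_{k=1}^N f(t_k)\phi_k
\]
is a \emph{consistent reconstruction from $N$ samples} if $(Rf)(t_l)=f(t_l)$ for all $l$ and all $f\in\PW_\pi^1$, that is, if $\phi_k(t_l)=\delta_{kl}$.
\end{definition}

Every finite sum of terms of the Shannon series, or of the sampling series of a complete interpolating sequence, is of this form. So is the interpolant of minimal energy for any finite set of points. The corresponding approximation of $(Tf)(t)$ is
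\[
(TRf)(t)=\sum_{k=1}^N f(t_k)(T\phi_k)(t).
\]
With $R$ we associate the operator
\begin{equation}\label{e:P}
Pg=\sum_{k=1}^N\Big(\frac1{2\pi}\int_{-\pi}^\pi g(\omega_1)\hat\phi_k(\omega_1)\di\omega_1\Big)e_{t_k},\qquad g\in C[-\pi,\pi].
\end{equation}
Consistency says exactly that $P$ is a projection onto $E$. Its Lebesgue function is
\begin{equation}\label{e:Leb}
\Lambda(\omega)=\frac1{2\pi}\int_{-\pi}^\pi\Big|\sum_{k=1}^N e^{i\omega t_k}\hat\phi_k(\omega_1)\Big|\di\omega_1 ,
\end{equation}
and $\max\Lambda$ is the norm of $R$ on $\PW_\pi^1$.

\subsection{Approximation for Arbitrary Sampling Points}

The next theorem is our main result.

\begin{theorem}\label{t:main}
There exist absolute constants $C_1>0$ and $N_0$ with the following property. Let $t_1,\dots,t_N$ be distinct real numbers, let $P$ be a projection of $C[-\pi,\pi]$ onto $E$, and let $\Lambda$ be its Lebesgue function. Then
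\begin{equation}\label{e:global}
\frac1{2\pi}\int_{-\pi}^\pi\Lambda(\omega)\di\omega\ge C_1\log N .
\end{equation}
If $N\ge N_0$, then for every interval $J\subset[-\pi,\pi]$ with $|J|\ge N^{-1/200}$ we also have
\begin{equation}\label{e:local}
\frac1{|J|}\int_J\Lambda(\omega)\di\omega\ge C_1\log N-\exp(-N^{1/25})\int_{-\pi}^\pi\Lambda(\omega)\di\omega .
\end{equation}
In particular, every consistent reconstruction from $N$ samples has norm at least $C_1\log N$ on $\PW_\pi^1$.
\end{theorem}

\begin{remark}
The order $\log N$ is attained by $N$ consecutive terms of the Shannon series. Consistency cannot be dropped, because the Fej\'er means of that series have norm $1$. Point evaluations cannot be replaced by general functionals either, because the first $2^n$ Walsh measurements give a consistent reconstruction of norm $1$.
\end{remark}

Theorem~\ref{t:main} excludes every strategy that is based on choosing the points, the order, or the partial sums. In the following theorem, the sampling points and the reconstruction functions may change freely from one step to the next.

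\begin{theorem}\label{t:div}
For $j\ge1$ let $R_j$ be a consistent reconstruction from $N_j\ge2$ samples, where $N_j\to\infty$. Let $t\in\R$, and let $\{\epsilon_j\}$ be a positive sequence that tends to zero.
\begin{enumerate}
\item There exist a stable LTI system $T_*$ with continuous $\hat h_{T_*}$ and a signal $f_*\in\PW_\pi^1$ such that
\begin{equation}\label{e:div}
\limsup_{j\to\infty}\frac{|(T_*R_jf_*)(t)|}{\epsilon_j\log N_j}=\infty .
\end{equation}
\item Assume that the reconstruction functions of $R_j$ have $\PW_\pi^1$-norm at most $\exp(N_j^{1/30})$ for all large $j$. Then there is one such system $T_*$ with the property that every space $\PW^1_{[\sigma_1,\sigma_2]}$, $-\pi\le\sigma_1<\sigma_2\le\pi$, contains a signal $f_*$ that satisfies \eqref{e:div}.
\end{enumerate}
\end{theorem}

\begin{remark}
The choice $\epsilon_j=(\log N_j)^{-1/2}$ shows that the process is unbounded. By part 2, oversampling does not help unless the reconstruction functions are enormous.
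\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:div}]
Let $P_j$ and $\Lambda_j$ be given by \eqref{e:P} and \eqref{e:Leb}. If $\hat h_T$ is continuous and $\hat f$ is supported in a closed interval $J\subset[-\pi,\pi]$, then
\begin{equation}\label{e:dual}
(TR_jf)(t)=\frac1{2\pi}\int_J\hat f(\omega)\,\big(P_j(\hat h_Te_t)\big)(\omega)\di\omega .
\end{equation}
The operator $\hat h\mapsto P_j(\hat he_t)|_J$ from $C[-\pi,\pi]$ to $C(J)$ has norm $\max_J\Lambda_j$. For $J=[-\pi,\pi]$ this norm is at least $C_1\log N_j$. Under the assumption of part 2 we have $\Lambda_j\le N_j\exp(N_j^{1/30})$. Hence, by \eqref{e:local}, the norm is at least $C_1\log N_j-1$ for every fixed $J$ and all large $j$.

In either case, the Banach--Steinhaus theorem shows that
\[
\limsup_{j\to\infty}\frac{\max_J|P_j(\hat he_t)|}{\epsilon_j\log N_j}=\infty
\]
for a residual set of $\hat h\in C[-\pi,\pi]$. For part 2 we intersect these sets over all $J$ with rational endpoints. We take $\hat h_{T_*}$ in the resulting set and apply the Banach--Steinhaus theorem to the functionals \eqref{e:dual} on $L^1(J)$.
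\end{proof}

\subsection{Consequences for Systems of Exponentials}

A system of vectors in a Banach space is a \emph{basis with brackets} if it can be divided into a sequence of finite groups such that every vector has a unique expansion $\sum_jg_j$, with $g_j$ in the span of the $j$th group.

\begin{corollary}\label{c:bases}
Let $a<b$.
\begin{enumerate}
\item Every projection of $C[a,b]$ or of $L^1[a,b]$ onto the span of $N$ distinct exponentials with real frequencies has norm at least $C_1\log N$.
\item Theorem~\ref{t:main} and part 1 remain true for repeated frequencies. Here a frequency $t$ of multiplicity $m$ contributes the functions $\omega^je^{it\omega}$, $0\le j<m$.
\item No system of exponentials with real frequencies is a basis with brackets in $C[a,b]$ or in $L^1[a,b]$, in any order.
\end{enumerate}
\end{corollary}

\begin{proof}
An affine change of variable reduces part 1 to $[-\pi,\pi]$, and the case of $C[-\pi,\pi]$ is \eqref{e:global}. A projection $P$ of $L^1[-\pi,\pi]$ onto $E$ has a bounded kernel $K(\omega,\omega_1)$. Its restriction to $C[-\pi,\pi]$ is a projection with $\Lambda(\omega)=\int|K(\omega,\omega_1)|\di\omega_1$. Therefore
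\[
\|P\|=\operatorname*{ess\,sup}_{\omega_1}\int_{-\pi}^\pi|K(\omega,\omega_1)|\di\omega\ge\frac1{2\pi}\int_{-\pi}^\pi\Lambda(\omega)\di\omega\ge C_1\log N .
\]

For part 2, replace $\omega^je_t$ by $((e_\eta-1)/(i\eta))^je_t$ with small $\eta>0$. These functions span a space $E_\eta$ that is generated by $N$ distinct exponentials, and they converge uniformly to the original ones as $\eta\to0$. If $P$ projects onto the original space, then $(P|_{E_\eta})^{-1}P$ is a projection onto $E_\eta$ for small $\eta$, and it converges to $P$ in norm. So the estimates pass to the limit.

Part 3 follows from part 1, since the partial sum projections of a basis with brackets are uniformly bounded.
\end{proof}

\begin{remark}
For Lagrange interpolation by polynomials, a local bound like \eqref{e:local} holds without the last term \cite{ES}. For general projections some such term is needed. To see this, let $E$ be the polynomials of degree less than $N$ on $[-1,1]$. Apply to $g$ the de la Vall\'ee Poussin mean of its Chebyshev series. This operator fixes $E$ and gives a polynomial $q$ of degree at most $2N$ with $\|q\|_\infty\le3\|g\|_\infty$. By the Bernstein--Walsh inequality, the Taylor coefficients of $q$ at $0$ are bounded by $9^N\|q\|_\infty$. Discarding the terms of degree $\ge N$ thus gives a projection onto $E$ with $\Lambda\le6$ on $[-1/10,1/10]$.
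\end{remark}

\section{A Hardy Inequality for Exponential Sums}\label{s:proof}

\subsection{Statement and Tools}

In this section we rescale $[-\pi,\pi]$ to $I=[-1,1]$. The norms $\|\cdot\|_p$ refer to Lebesgue measure on $I$. We always assume that $N$ exceeds a sufficiently large absolute constant, and all implied constants are absolute. We set
\[
W=N^{0.9},\quad H=N^{0.6},\quad V=N^{0.3},\quad \Delta=N^{-0.25},\quad \varepsilon=\exp(-N^{0.05}/3).
\]
Then $\Delta V=N^{0.05}$, $H^2/V^2=N^{0.6}$, and $H/W=o(\Delta)$. For a point $\omega_0$ we define
\[
G(\omega)=e^{-V^2(\omega-\omega_0)^2/4},\qquad
\chi(\omega)=\frac{1-\cos(W(\omega-\omega_0))}{\pi W(\omega-\omega_0)^2}.
\]
The function $\chi$ is a Fej\'er kernel. It is nonnegative and satisfies
\begin{equation}\label{e:fejer}
\int_\R\chi(\omega)e^{-iv\omega}\di\omega=e^{-iv\omega_0}\max\{0,1-|v|/W\}.
\end{equation}
We will also use the representation
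\begin{equation}\label{e:gauss}
G(\omega)=\int_\R\gamma(v)e^{\pm iv(\omega-\omega_0)}\di v,\qquad \gamma(v)=\frac{e^{-v^2/V^2}}{V\sqrt\pi}.
\end{equation}

Theorem~\ref{t:main} will follow by duality from the next result.

\begin{theorem}\label{t:hardy}
Let $t_1,\dots,t_N$ be distinct real numbers, and let $|\omega_0|\le1-N^{-0.01}$. Then there exist $M\ge N^{0.04}$, linear functionals $\ell_1,\dots,\ell_M$ on $E$, and functions $q_1,\dots,q_M\in E$ such that $\|q_m\|_\infty\le2$, $|\ell_m(q_m)|\ge2/5$, and
\begin{equation}\label{e:hardy}
\sum_{m=1}^M\frac{|\ell_m(g)|}{m}\le C_2\Big(\int_I|g|\,G\chi\di\omega+N^2\varepsilon\|g\|_1\Big)\qquad\text{for all }g\in E.
\end{equation}
\end{theorem}

For the proof we need two published inequalities.

\begin{lemma}[K\'os \cite{Kos}, Erd\'elyi \cite{Erdelyi}]\label{l:nik}
Let $g$ be a linear combination of at most $n$ exponentials with real frequencies. Then, for every compact interval $J$,
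\[
\max_J|g|\le C_3\,n\,|J|^{-1/2}\|g\|_{L^2(J)} .
\]
\end{lemma}

In these references the inequality is stated for an endpoint of $[0,1]$. The form above follows by scaling, applied to the longer side of a given point of $J$. Since $\|g\|_2^2\le\|g\|_\infty\|g\|_1$, it implies that
\begin{equation}\label{e:nik2}
\|g\|_2\le C_3N\|g\|_1,\qquad g\in E.
\end{equation}

\begin{lemma}[McGehee, Pigno, and Smith \cite{MPS}]\label{l:mps}
For all integers $n_1<\dots<n_K$ and all complex numbers $a_1,\dots,a_K$,
\[
\sum_{k=1}^K\frac{|a_k|}k\le\frac{C_4}{2\pi}\int_0^{2\pi}\Big|\sum_{k=1}^Ka_ke^{in_kx}\Big|\di x .
\]
\end{lemma}

The map $g^\#(\omega)=\overline{g(-\omega)}$ preserves $E$ and all norms, and it exchanges the windows at $\omega_0$ and $-\omega_0$. We therefore assume from now on that $\omega_0\ge0$, and we write
\[
d=1-\omega_0\in[N^{-0.01},1].
\]

The proof is organized around the following notion.

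\begin{definition}
A real number $s$ is \emph{occupied} if there exists $q\in E$ with $\|q\|_\infty\le2$ and
\[
|q(\omega)-e_s(\omega)|\le N^{-0.1}\qquad\text{for }|\omega-\omega_0|\le N^{-0.4}.
\]
We denote the set of occupied numbers by $\Omega$, and we put $Z=\{s\in\R:\dist(s,\Omega)>3W\}$.
\end{definition}

Each $t_k$ is occupied. The set $\Omega$ is bounded, because the functions $q$ in the definition have a common Lipschitz constant, which depends on $E$. In general $\Omega$ is much larger than $\{t_1,\dots,t_N\}$, since a cluster of points can imitate exponentials that lie far from the cluster. The heart of the proof is a zero--one law: seen through the window $G$, the elements of $E$ have essentially no Fourier content in $Z$. We will then apply Lemma~\ref{l:mps} at the resolution $W$.

\subsection{An Annihilating Function}

Let $\Pi$ be the orthogonal projection of $L^2(I)$ onto $E$. We define
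\[
r_z=e_z-\Pi e_z,\qquad F(z)=r_z(-1),\qquad F^*(z)=\overline{F(\bar z)} .
\]
The function $F$ controls how well exponentials are approximated by $E$. Identity \eqref{e:cd} below is a case of the Christoffel--Darboux formula for de Branges spaces \cite{deBranges}. We give a direct proof.

\begin{lemma}\label{l:F}
The function $F$ has the following properties.
\begin{enumerate}
\item There are measures $\mu,\mu^*$ on $I$ that annihilate $E$, have total variation at most $N^2$, and satisfy $F(z)=\int e_z\di\mu$ and $F^*(z)=\int e_z\di\mu^*$.
\item We have $\|r_{\bar z}\|_2=\|r_z\|_2\le|F(z)|$ for $\operatorname{Im}z\ge1$, and $\|r_s\|_2^2\le2N^2|F(s)|$ for $s\in\R$.
\item There is a positive measure $\rho$ on $\R$ such that, for $s\in\R$ and $y>0$,
\[
|F(s+iy)|=N^2e^{y-p(s+iy)},\qquad p(s+iy)=\frac1\pi\int_\R\frac{y\di\rho(\tau)}{(s-\tau)^2+y^2}.
\]
On every interval without zeros of $F$, the measure $\rho$ has the density $\log(N^2/|F|)$. Moreover, for $L=N^{1.01}$ and all $s\in\R$,
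\begin{equation}\label{e:tail}
\frac1\pi\int_{|\tau-s|>L}\frac{\di\rho(\tau)}{(s-\tau)^2}\le6N^{-0.02}\log^2N .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa\in E$ be the function with $(\Pi g)(-1)=\int_Ig\bar\kappa\di\omega$ for all $g\in L^2(I)$. By Lemma~\ref{l:nik}, $\|\kappa\|_2\le C_3N$. The measure $\mu=\delta_{-1}-\bar\kappa\di\omega$ annihilates $E$, represents $F$, and has total variation at most $1+\sqrt2C_3N\le N^2$. Since $r_z^\#=r_{\bar z}$, we have $\|r_{\bar z}\|_2=\|r_z\|_2$ and $F^*(z)=r_z(1)$. The same construction at the point $1$ gives $\mu^*$. This proves part 1.

The space $E$ is invariant under differentiation. Hence $r_z'-izr_z$ belongs to $E$ and is orthogonal to $r_z$, that is, $\int_Ir_z'\bar r_z=iz\|r_z\|_2^2$. Taking real parts, we obtain for $z=s+iy$
\begin{equation}\label{e:cd}
|F(z)|^2-|F(\bar z)|^2=2y\|r_z\|_2^2 .
\end{equation}
This gives the first inequality in part 2. Dividing by $2y$ and letting $y\to0$, we get
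\[
\|r_s\|_2^2\le2|F(s)||F'(s)|\le2N^2|F(s)| .
\]

For $y>0$ we have $e_z\notin E$, so \eqref{e:cd} shows that $F(z)\ne0$. In the upper half-plane, the function
\[
e^{iz}F(z)=1-\int_I\overline{\kappa(\omega)}e^{iz(\omega+1)}\di\omega
\]
is bounded by $N^2$, and it differs from $1$ by at most $C_3N/\sqrt{2y}$. Thus $p(z)=\log(N^2/|e^{iz}F(z)|)$ is nonnegative and harmonic there, and $p(z)\le3\log N$ for $y\ge Y=N^2\log N$. By the Herglotz representation, $p$ is the Poisson integral of a positive measure $\rho$. There is no linear term, because $p$ is bounded for $y\ge Y$. On intervals where $p$ is continuous up to the real axis, its boundary value is the density of $\rho$.

Finally, for $|\tau-s|>L$ we have $(s-\tau)^2+Y^2\le2(s-\tau)^2Y^2/L^2$. So the left side of \eqref{e:tail} is at most $2YL^{-2}p(s+iY)\le6N^{-0.02}\log^2N$.
\end{proof}

\subsection{The Zero--One Law}

We first show that $F$ grows quickly above the set $Z$. The quantity $\theta$ in the proof is essentially the group delay of the filter $e^{iz}F(z)$. Its strict convexity excludes a long transition between occupied and empty regions.

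\begin{lemma}\label{l:growth}
If $s\in Z$, $|v|\le H$, and $y\ge0$, then
\[
|F(s+v+iy)|\ge N^{-10}e^{(\omega_0+\Delta/2)y}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Separating the distant part of $\rho$.}
Suppose that $|F(\tau)|\le N^{-10}$ for some real $\tau$. By Lemma~\ref{l:F}, $\|r_\tau\|_2\le\sqrt2N^{-4}$. Lemma~\ref{l:nik} then gives $\|r_\tau\|_\infty=O(N^{-3})$, so $\tau$ is occupied, with $q=\Pi e_\tau$.

Since $s\in Z$, it follows that $|F|>N^{-10}$ on $[s-3W,s+3W]$. On this interval the density of $\rho$ lies between $0$ and $12\log N$. For $|x-s|\le2W$ we define
\[
\theta(x)=\frac1\pi\int_{|\tau-s|>3W}\frac{\di\rho(\tau)}{(x-\tau)^2}.
\]
In this integral $|x-\tau|\ge W$. Consequently, for $y>0$,
\begin{equation}\label{e:ptheta}
\frac{y\,\theta(x)}{1+y^2/W^2}\le p(x+iy)\le y\,\theta(x)+12\log N .
\end{equation}
For the same reason, if $x,x'\in[s-2W,s+2W]$ and $|x-x'|\le H$, then
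\begin{equation}\label{e:slow}
\theta(x')=(1+O(H/W))\,\theta(x)=(1+o(\Delta))\,\theta(x).
\end{equation}

Assume that $\theta(s)\le d-\Delta$. Then $\theta(s+v)\le d-\Delta/2$ for $|v|\le H$, and the assertion follows from \eqref{e:ptheta} and part 3 of Lemma~\ref{l:F}. It remains to show that the assumption $\theta(s)>d-\Delta$ leads to a contradiction.

\emph{Step 2: Convexity.}
Let $\theta(s)>d-\Delta$. By \eqref{e:tail} and $d\ge N^{-0.01}$, the range $3W<|\tau-s|\le L$ contributes at least $d/2$ to $\theta(s)$. For $|a|>W$ we have
\[
\frac12\Big(\frac1{(a-W)^2}+\frac1{(a+W)^2}\Big)\ge\frac1{a^2}+\frac{3W^2}{a^4}.
\]
We integrate this with $a=\tau-s$ and obtain
\[
\frac{\theta(s-W)+\theta(s+W)}2\ge\theta(s)+\frac{3W^2}{L^2}\cdot\frac d2\ge\theta(s)+N^{-0.23}\ge d+\Delta .
\]
Hence $\theta(s')\ge d+\Delta$ for one of the points $s'=s\pm W$. By \eqref{e:ptheta} and \eqref{e:slow}, we get $p(s'+v+iV)\ge(d+\Delta/2)V$ for $|v|\le H$. Parts 2 and 3 of Lemma~\ref{l:F} now give
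\begin{equation}\label{e:res}
\|r_{s'+v-iV}\|_2\le N^2e^{(\omega_0-\Delta/2)V},\qquad|v|\le H .
\end{equation}

\emph{Step 3: The point $s'$ is occupied.}
Let $u=Ge_{s'}$ and $q=\Pi u$. By \eqref{e:gauss},
\[
u-q=\int_\R\gamma(v)e^{-iv\omega_0}\,r_{s'+v}\di v .
\]
The integrand is an entire $L^2(I)$-valued function of $v$ with Gaussian decay in horizontal strips. We move the path of integration to $\R-iV$. There the scalar factor has modulus $\gamma(v)e^{1-\omega_0V}$. We use \eqref{e:res} for $|v|\le H$ and the trivial bound $\|r_{s'+v-iV}\|_2\le\sqrt2e^V$ for $|v|>H$. This gives
\[
\|u-q\|_2\le N^2e^{1-\Delta V/2}+\sqrt2\,e^{1+V-H^2/V^2}\le\varepsilon .
\]

To pass to the uniform norm, fix $\omega'\in I$ and an interval $J\subset I$ of length $N^{-2}$ that contains $\omega'$. Since $|G'|\le V$, we have $|u-G(\omega')e_{s'}|\le VN^{-2}$ on $J$. The function $q-G(\omega')e_{s'}$ has at most $N+1$ frequencies, all of them real. By Lemma~\ref{l:nik} on $J$,
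\[
|q(\omega')-u(\omega')|\le C_3(N+1)(N\varepsilon+VN^{-2})=O(N^{-0.7}).
\]
Moreover, $0\le1-G\le N^{-0.2}$ for $|\omega-\omega_0|\le N^{-0.4}$. Thus $s'$ is occupied. Since $|s'-s|=W$, this contradicts $s\in Z$.
\end{proof}

Next we convert the growth of $F$ into the absence of Fourier content. Formulas \eqref{e:Uplus} and \eqref{e:Uminus} below are the classical quotient representation from the theory of mean periodic functions \cite{Kahane}.

\begin{lemma}\label{l:empty}
For $g\in E$ let $\Phi(s)=\int_Ig(\omega)G(\omega)e^{-is\omega}\di\omega$. Then $\|\Phi\|_{L^2(Z)}\le\varepsilon\|g\|_2$.
\end{lemma}

\begin{proof}
Write $g=\sum_kc_ke_{t_k}$ and $\tilde g(z)=\int_Ig(\omega)e^{-iz\omega}\di\omega$. For $z\notin\{t_1,\dots,t_N\}$ let
\[
B(z,\omega)=\sum_{k=1}^Nc_k\frac{e^{i(t_k-z)\omega}}{i(t_k-z)},\qquad B_\pm(z)=B(z,\pm1).
\]
Then $\partial_\omega B(z,\omega)=g(\omega)e^{-iz\omega}$, and hence $\tilde g=B_+-B_-$. The function $\omega\mapsto e^{iz\omega}B(z,\omega)$ belongs to $E$, so it is annihilated by $\mu$ and by $\mu^*$. We insert
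\[
B(z,\omega)=B_+(z)-\int_\omega^1g(\omega')e^{-iz\omega'}\di\omega'=B_-(z)+\int_{-1}^\omega g(\omega')e^{-iz\omega'}\di\omega'
\]
and obtain
\begin{align}
U_+(z)&:=F^*(z)B_+(z)=\int_I\int_\omega^1g(\omega')e^{iz(\omega-\omega')}\di\omega'\di\mu^*(\omega),\label{e:Uplus}\\
U_-(z)&:=F(z)B_-(z)=-\int_I\int_{-1}^\omega g(\omega')e^{iz(\omega-\omega')}\di\omega'\di\mu(\omega).\label{e:Uminus}
\end{align}
The exponential has modulus at most $1$ in \eqref{e:Uplus} if $\operatorname{Im}z\le0$, and in \eqref{e:Uminus} if $\operatorname{Im}z\ge0$. By the theorem of Plancherel and Minkowski's inequality,
\begin{equation}\label{e:U}
\|U_\pm(\cdot+\zeta)\|_{L^2(\R)}\le\sqrt{2\pi}\,N^2\|g\|_2\qquad\text{if }\pm\operatorname{Im}\zeta\le0 .
\end{equation}

Let $\Gamma(\zeta)=\gamma(\zeta)e^{i\omega_0\zeta}$. By \eqref{e:gauss}, $\Phi(s)=\int_\R\Gamma(v)\tilde g(s+v)\di v$. Denote by $\mathcal C_\pm$ the polygonal path with the vertices $-H$, $-H\pm iV$, $H\pm iV$, $H$. If $s\in Z$, then $B_\pm(s+\zeta)$ has no pole with $|\operatorname{Re}\zeta|\le H$, because the $t_k$ are occupied. Cauchy's theorem gives
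\begin{equation}\label{e:contour}
\Phi(s)=\int_{|v|>H}\Gamma(v)\tilde g(s+v)\di v
+\int_{\mathcal C_-}\frac{\Gamma(\zeta)U_+(s+\zeta)}{F^*(s+\zeta)}\di\zeta
-\int_{\mathcal C_+}\frac{\Gamma(\zeta)U_-(s+\zeta)}{F(s+\zeta)}\di\zeta .
\end{equation}

Let $\zeta=v+iy$ be a point of one of the two paths. We have $|\Gamma(\zeta)|\le\exp(1-v^2/V^2+\omega_0|y|)$. By Lemma~\ref{l:growth}, the corresponding denominator has modulus at least $N^{-10}\exp((\omega_0+\Delta/2)|y|)$. On the paths, either $|y|=V$ or $|v|=H$. Therefore the quotient of $\Gamma$ and the denominator has modulus at most
\[
N^{10}\exp(1-v^2/V^2-\Delta|y|/2)\le N^{10}e^{1-\Delta V/2}.
\]
Each path has length at most $4H$. We take the $L^2(Z)$-norm in \eqref{e:contour} and use Minkowski's inequality together with \eqref{e:U}. This yields
\[
\|\Phi\|_{L^2(Z)}\le\sqrt{2\pi}\,\|g\|_2\Big(e^{-H^2/V^2}+8HN^{12}e^{1-\Delta V/2}\Big)\le\varepsilon\|g\|_2 .\qedhere
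\]
\end{proof}

The last lemma shows that $\Omega$ is large at the resolution $W$. For $n\in\Z$ we call the interval $[(n-\frac12)W,(n+\frac12)W)$ the $n$th \emph{cell}.

\begin{lemma}\label{l:cells}
The set $\Omega$ meets at least $N^{0.04}$ cells.
\end{lemma}

\begin{proof}
This is clear if the points $t_k$ meet that many cells. Otherwise some cell, with center $s_0$, contains $m\ge N^{0.96}$ of them. Let $|s-s_0|\le N^{0.95}$. For fixed $\omega\in I$, interpolate $t\mapsto e^{it\omega}$ at these $m$ points by a polynomial of degree less than $m$, and evaluate the polynomial at $t=s$. As a function of $\omega$, the result is an element $q$ of $E$. All derivatives of $t\mapsto e^{it\omega}$ are bounded by $1$, so the remainder formula gives
\[
\|e_s-q\|_\infty\le\frac{(2N^{0.95})^m}{m!}\le(2eN^{-0.01})^m\le N^{-0.1}.
\]
Thus $\Omega$ contains an interval of length $2N^{0.95}$, which meets at least $N^{0.05}$ cells.
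\end{proof}

\subsection{Completion of the Proofs}

\begin{proof}[Proof of Theorem~\ref{t:hardy}]
For $g\in E$ and $n\in\Z$ we define
\[
a_n(g)=\int_Ig(\omega)G(\omega)\chi(\omega)e^{-inW\omega}\di\omega .
\]
Extend $gG\chi$ by zero outside $I$. Then the $a_n(g)$ are the Fourier coefficients of the $2\pi$-periodic function
\[
\Psi(x)=\frac{2\pi}W\sum_{j\in\Z}(gG\chi)\Big(\frac{x+2\pi j}W\Big),
\]
and $\frac1{2\pi}\int_0^{2\pi}|\Psi|\di x\le\int_I|g|G\chi\di\omega$.

Consider the finite set $\Sigma=\{n\in\Z:\dist(nW,\Omega)\le4W\}$. By \eqref{e:fejer} and the convolution theorem,
\[
|a_n(g)|\le\frac1{2\pi}\int_{(n-1)W}^{(n+1)W}|\Phi(s)|\di s .
\]
For $n\notin\Sigma$ the interval of integration lies in $Z$. The Cauchy--Schwarz inequality, Lemma~\ref{l:empty}, and \eqref{e:nik2} give
\[
\Big(\sum_{n\notin\Sigma}|a_n(g)|^2\Big)^{1/2}\le\sqrt W\,\varepsilon\|g\|_2\le N^2\varepsilon\|g\|_1 .
\]
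Removing these coefficients from $\Psi$, we obtain
\begin{equation}\label{e:poly}
\frac1{2\pi}\int_0^{2\pi}\Big|\sum_{n\in\Sigma}a_n(g)e^{inx}\Big|\di x\le\int_I|g|G\chi\di\omega+N^2\varepsilon\|g\|_1 .
\end{equation}

Let $n_1<\dots<n_M$ be the indices of the cells that meet $\Omega$, and put $\ell_m=a_{n_m}$. By Lemma~\ref{l:cells}, $M\ge N^{0.04}$. Each $n_m$ belongs to $\Sigma$, and every element of $\Sigma$ is within distance $4$ of some $n_j$. An element of $\Sigma$ that does not exceed $n_m$ is then within distance $4$ of one of $n_1,\dots,n_m$. Hence $n_m$ is among the first $9m$ elements of $\Sigma$. Lemma~\ref{l:mps} and \eqref{e:poly} now give \eqref{e:hardy} with $C_2=9C_4$.

Finally, choose $s\in\Omega$ in the $n_m$th cell, and let $q_m$ be a function $q$ as in the definition of $\Omega$. For $|\omega-\omega_0|\le N^{-0.4}$ we have $\omega\in I$ and $|q_mG-e_s|\le N^{-0.1}+N^{-0.2}$. The integral of $\chi$ outside this range is $O(N^{-0.5})$. By \eqref{e:fejer},
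\[
|\ell_m(q_m)|\ge1-\frac{|s-n_mW|}W-O(N^{-0.1})\ge\frac25 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We continue to work on $I$. By the Riesz representation theorem, $Pg=\sum_k(\int g\di\nu_k)e_{t_k}$ with complex measures $\nu_k$ on $I$. Let $\nu=\sum_k|\nu_k|$, and for $x\in I$ put
\[
g_x=\sum_{k=1}^N\frac{\mathrm d\nu_k}{\mathrm d\nu}(x)\,e_{t_k}\in E .
\]
Then
\[
Pg=\int_Ig(x)\,g_x\di\nu(x),\qquad\Lambda(\omega)=\int_I|g_x(\omega)|\di\nu(x).
\]

Let $|\omega_0|\le1-N^{-0.01}$, and let $\ell_m$ and $q_m$ be as in Theorem~\ref{t:hardy}. Since $Pq_m=q_m$,
\[
\frac25\le|\ell_m(q_m)|=\Big|\int_Iq_m(x)\ell_m(g_x)\di\nu(x)\Big|\le2\int_I|\ell_m(g_x)|\di\nu(x).
\]
We apply \eqref{e:hardy} to $g_x$ and integrate with respect to $\nu$. Since $\sum_{m\le M}1/m\ge0.04\log N$, this gives
\begin{equation}\label{e:window}
C_5\log N\le\int_I\Lambda\,G\chi\di\omega+N^2\varepsilon\int_I\Lambda\di\omega ,\qquad C_5=\frac1{125\,C_2}.
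\end{equation}

Let $J\subset I$ be an interval with $|J|\ge3N^{-0.01}$. We integrate \eqref{e:window} over all $\omega_0$ in the middle third of $J$. For fixed $\omega$, the integral of $G(\omega)\chi(\omega)$ with respect to $\omega_0$ is at most $1$. If $\omega\notin J$, it is at most $\exp(-V^2N^{-0.02}/4)\le\varepsilon$. After division by $|J|$ we obtain
\[
\frac{C_5}3\log N\le\frac1{|J|}\int_J\Lambda\di\omega+N^2\varepsilon\int_I\Lambda\di\omega .
\]
For large $N$ we have $N^2\varepsilon\le\exp(-N^{1/25})$ and $N^{-1/200}\ge3\pi N^{-0.01}$. Scaling back to $[-\pi,\pi]$ proves \eqref{e:local}.

The choice $J=[-\pi,\pi]$ gives \eqref{e:global} for $N\ge N_0$, with a smaller constant. For $N<N_0$ we use $\Lambda\ge1$ and decrease the constant once more.
\end{proof}

\section{Subsequences for Complete Interpolating Sequences}\label{s:cis}

We now specialize to the setting of \cite{BM}. Let $\{t_k\}_{k\in\Z}\subset\R$ be an increasing complete interpolating sequence for $\PW_\pi^2$, and let $\phi_k\in\PW_\pi^2$ be the functions with $\phi_k(t_l)=\delta_{kl}$. We use the following standard facts \cite{Young}. The differences $t_{k+1}-t_k$ are bounded above and bounded away from zero. The $\phi_k$ form a Riesz basis of $\PW_\pi^2$, and every $f\in\PW_\pi^2$ equals $\sum_kf(t_k)\phi_k$.

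The $\PW_\pi^1$-norm is bounded by the $\PW_\pi^2$-norm, so the $\phi_k$ are uniformly bounded in $\PW_\pi^1$. Thus part 2 of Theorem~\ref{t:div} has the following consequence.

\begin{corollary}\label{c:cis}
Let $S_1,S_2,\dots$ be finite subsets of $\Z$ whose cardinalities tend to infinity, and let $t\in\R$. Then there exists a stable LTI system $T_*$ such that for all $-\pi\le\sigma_1<\sigma_2\le\pi$ there is a signal $f_*\in\PW^1_{[\sigma_1,\sigma_2]}$ with
\[
\limsup_{j\to\infty}\Big|\sum_{k\in S_j}f_*(t_k)(T_*\phi_k)(t)\Big|=\infty .
\]
\end{corollary}

For $S_j=\{-M_j,\dots,M_j\}$ this is the divergence along every subsequence that was asked for in \cite[Sect.~5]{BM}. Corollary~\ref{c:cis} also covers all rearrangements and all selections of samples, and one system works for all frequency bands.

Conjecture~3 of \cite{BM} is a pointwise statement for these symmetric index sets. It asserts that
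\[
\Lambda_N(\omega)=\frac1{2\pi}\int_{-\pi}^\pi\Big|\sum_{k=-N}^Ne^{i\omega t_k}\hat\phi_k(\omega_1)\Big|\di\omega_1
\]
is at least a constant times $\log N$ for all $\omega\in[-\pi,\pi]$. Inside the band, an elementary argument gives the exact asymptotics.

\begin{theorem}\label{t:point}
Let $0<\sigma<\pi$. Then, uniformly for $|\omega|\le\sigma$ and $N\ge1$,
\[
\Lambda_N(\omega)=\frac4{\pi^2}\log N+O(1).
\]
The implied constant depends only on $\sigma$ and on the sequence $\{t_k\}$.
\end{theorem}

\begin{proof}
Let $a=t_{-N}$ and $b=t_N$. Choose a Schwartz function $\psi$ such that $\hat\psi(0)=1$ and $\hat\psi$ is supported in $[\sigma-\pi,\pi-\sigma]$. The signal
\[
f(t)=e^{i\omega t}(1_{[a,b]}*\psi)(t)
\]
belongs to $\PW_\pi^2$, and
\[
\big|f(t_k)-e^{i\omega t_k}1_{[a,b]}(t_k)\big|=O\Big(\frac1{1+\dist(t_k,\{a,b\})}\Big).
\]
Since the $t_k$ are separated, these differences are bounded in $l^2$, uniformly in $N$ and $\omega$. By the Riesz basis property, $f-\sum_{|k|\le N}e^{i\omega t_k}\phi_k$ has norm $O(1)$ in $\PW_\pi^2$, and hence also in $\PW_\pi^1$. Therefore
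\[
\Lambda_N(\omega)=\frac1{2\pi}\int_\R|\hat\psi(x)|\,\frac{2|\sin((b-a)x/2)|}{|x|}\di x+O(1)=\frac4{\pi^2}\log(b-a)+O(1),
\]
because the mean value of $|\sin|$ is $2/\pi$. It remains to note that $b-a$ is comparable to $N$.
\end{proof}

\begin{remark}
Theorem~\ref{t:point} proves the conjectured pointwise inequality on every compact subinterval of $(-\pi,\pi)$. We do not prove it uniformly up to the endpoints $\pm\pi$, and Corollary~\ref{c:cis} does not require this. We have also not determined the best constant in Theorem~\ref{t:main}. It is natural to ask whether \eqref{e:global} holds with $4/\pi^2-o(1)$ in place of $C_1$, and whether the theorem extends to signals of several variables.
\end{remark}

\end{document}
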